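\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\sX}{\mathscr X}
\newcommand{\sU}{\mathscr U}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{uniqthm}{Theorem \ref{thm:unique}}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}

\title{Faithful tropicalizations and piecewise linear embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete, algebraically closed, non-trivially valued non-archimedean field. Gubler, Rabinoff and Werner proved that the skeleton of a strictly semistable pair over its valuation ring is faithfully tropicalized by finitely many rational functions. We determine the least number of such functions for every skeleton: $n$ functions suffice if and only if the skeleton embeds piecewise linearly in $\R^n$. Moreover, the image of any piecewise linear embedding is realized, up to a piecewise linear homeomorphism of $\R^n$. Unbounded faces are allowed, and there is no condition on the codimension or on the value group. The main step is to prove that $\R^n$ carries only one piecewise integral affine structure up to isomorphism.
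\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We work over an algebraically closed field $K$, complete for a non-trivial non-archimedean absolute value. We write $K^\circ$ for its valuation ring and $\Gamma=-\log|K^\times|$ for its value group.

\subsection{Faithful tropicalization}
Let $(\sX,H)$ be a strictly semistable pair over $K^\circ$ with generic fibre $X$ of dimension $d$. Gubler, Rabinoff and Werner \cite{GRW} attach to it a skeleton $S(\sX,H)\subset X^{\rm an}$. It is glued from finitely many \emph{canonical polyhedra}, each the product of a simplex and an orthant. Non-zero rational functions $f=(f_1,\dots,f_n)$ on $X$ give a map
\[
\trop\circ f=(-\log|f_1|,\dots,-\log|f_n|)\colon S(\sX,H)\longrightarrow\R^n .
\]
One calls $f$ a \emph{faithful tropicalization} of the skeleton if this map is injective and piecewise unimodular, so that it preserves the integral affine structure. By \cite[Theorem~9.5]{GRW}, such an $f$ exists for some $n$.

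\subsection{The case of curves}
For curves, existence goes back to Baker, Payne and Rabinoff \cite{BPR}. Baker and Rabinoff \cite[Theorem~8.2]{BR} showed that three functions suffice for a compact skeleton. Carpentier and Medrano Mart\'in del Campo \cite{CM} showed that two functions give an isometry up to the minimal number of crossings, so two suffice for a planar graph. Thus only the topology of the graph matters.

\subsection{Goals}
In higher dimensions, Ducros, Hrushovski, Loeser and Ye \cite{DHLY} obtain faithful tropicalizations of skeletons which need not come from a model. Over discretely valued fields, Amini, Kawaguchi and Song \cite{AKS} give explicit coordinates. For projective models in equicharacteristic zero and $H=0$, Kawaguchi and Yamaki \cite{KY} use $\ell+d$ functions, where $\ell$ is the number of components of the special fibre.

Our goal is to find the exact number of functions required by each individual skeleton. An obvious lower bound comes from piecewise linear (PL) topology. Call a map on $S(\sX,H)$ \emph{PL} if every canonical polyhedron has a finite cover by polyhedra on which the map is affine. No rationality is imposed on the polyhedra or on the slopes. Our main result is that this lower bound is always attained.

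\begin{mainthm}
Let $(\sX,H)$ be a strictly semistable pair with generic fibre $X$ and skeleton $S=S(\sX,H)$, and let $n\geq0$. There is a faithful tropicalization $f\colon X\dashrightarrow\Gm^n$ of $S$ if and only if there is an injective PL map $\phi\colon S\to\R^n$. Given $\phi$, one can choose $f$ so that a PL homeomorphism of $\R^n$ carries $\phi(S)$ onto $\trop\circ f(S)$.
\end{mainthm}

For example, a skeleton which is a PL sphere or torus of dimension $k$ requires exactly $k+1$ functions, however complicated the model is. A skeleton which is PL homeomorphic to $\R^d$ is mapped isomorphically onto $\R^d$ by $d$ functions. In \S\ref{sec:faithful} we also extend the theorem to compact skeletons without a model, and to morphisms into projective space. As in \cite{GRW}, faithfulness refers to the skeleton only. We make no claim about the rest of the tropical variety, or about the degrees of the functions.

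\subsection{Uniqueness of the integral structure}
The theorem rests on the following polyhedral statement. The terminology is explained in \ref{par:maps}; all maps have finitely many affine pieces.

\begin{uniqthm}
Let $M\subset\R^N$ be a finite union of integral $\Gamma$-affine polyhedra. If $M$ is $\Q$-isomorphic to $\R^n$, then $M$ is $\Z$-isomorphic to $\R^n$.
\end{uniqthm}

For cones this is a result of Beynon \cite{Bey2}. Piecewise unimodular geometry in the plane was studied by Greenberg \cite{Gre}. In general one has to deal with bounded faces, whose volume no unimodular map can change. In \S\ref{sec:collars} we show that a collar can be pushed off to infinity along tubes. This gives a cancellation law for half-spaces, which lets us reduce to cones in \S\ref{sec:unique}. In \S\ref{sec:embed} we adjust a given PL embedding until the integral structure of the skeleton extends to the ambient $\R^n$, where Theorem~\ref{thm:unique} straightens it. In \S\ref{sec:faithful} we lift the new coordinates to rational functions, as Baker and Rabinoff do for curves.

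\section{Preliminaries}

\subsection{Notation and conventions}
The group $\Gamma$ is divisible, and after rescaling the valuation we assume $\Q\subset\Gamma$. We write $\|\cdot\|$ for the maximum norm, $\R_+=[0,\infty)$, and $\HH^n=\R^{n-1}\times\R_+$. Polyhedra are closed and convex. We use Hoffman's bound \cite{Hof}: for a non-empty polyhedron $\{a_1\leq0,\dots,a_r\leq0\}$, the distance from $x$ to the polyhedron is at most a constant times $\max(0,a_1(x),\dots,a_r(x))$.

\subsection{Polyhedral sets and maps}\label{par:maps}
A \emph{polyhedral set} $P\subset\R^N$ is a finite union of polyhedra, and $\rec(P)$ is the union of their recession cones. A map on $P$ is \emph{PL} if it is affine on each member of a finite cover by polyhedra.

A polyhedron $\sigma$ is \emph{integral $\Gamma$-affine} if it is defined by inequalities $u(x)+\gamma\geq0$ with $u$ an integral linear form and $\gamma\in\Gamma$. We denote by $N_\sigma$ the lattice of integer vectors parallel to $\sigma$. A \emph{$\Gamma$-set} is a finite union of such polyhedra.

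A map from a $\Gamma$-set to $\R^n$ is a \emph{$\Q$-map} (resp.\ \emph{$\Z$-map}) if, on each member $\sigma$ of a finite cover by integral $\Gamma$-affine polyhedra, it is $x\mapsto Lx+\gamma$ with $L$ a rational (resp.\ integer) matrix and $\gamma\in\Gamma^n$. A $\Z$-map is \emph{unimodular} if each $L$ maps $N_\sigma$ isomorphically onto a saturated subgroup of $\Z^n$. Equivalently, $N_\sigma\to\Z^n$ is injective modulo every prime.

A \emph{$\Q$-isomorphism} is a bijective $\Q$-map. A \emph{$\Z$-embedding} (resp.\ \emph{$\Z$-isomorphism}) is an injective (resp.\ bijective) unimodular $\Z$-map. Inverses of isomorphisms are isomorphisms of the same kind, and $\cong$ will always mean $\Z$-isomorphic. Maps may be glued along finite covers by $\Gamma$-sets.

A \emph{cone} is a finite union of convex polyhedral cones. It is \emph{rational} if these can be defined over $\Q$. A map is \emph{conical} if it is positively homogeneous. Cones in a fan are strongly convex.

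\begin{lem}\label{lem:lip}
For a PL function $F$ on a polyhedral set $P\subset\R^N$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ extends to a PL function on $\R^N$;
\item[(b)] $F$ is Lipschitz;
\item[(c)] for half-lines $x+\R_+v\subset P$, the slope $F_\infty(v)=\lim_{t\to\infty}F(x+tv)/t$ depends only on $v$.
\end{enumerate}
They hold if $F$ is bounded, if $F$ is conical, or if $P$ is convex. The extension can be taken to be a minimum of maxima of affine functions. If $F$ is a $\Q$-map, a $\Z$-map, or conical, these affine functions can be chosen of the same kind.
\end{lem}

\begin{proof}
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c) holds in the three listed cases. Cover $P$ by polyhedra $\sigma$ on which $F$ is an affine function $\ell_\sigma$.

Assume (c). Let $\hat\sigma$ be the closed cone over $\sigma\times\{1\}$. Its part at height zero is $\rec(\sigma)$, so the homogenizations of $\ell_\sigma$ and $\ell_\tau$ agree on $\hat\sigma\cap\hat\tau$. For $x\in\sigma$ and $y\in\tau$, Hoffman's bound gives a point of $\hat\sigma\cap\hat\tau$ within $O(\|x-y\|)$ of $(x,1)$ and of $(y,1)$. This proves (b).

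Assume (b). Write $\sigma=\{a_1\leq0,\dots,a_r\leq0\}$ and put $d_\sigma=\max(0,a_1,\dots,a_r)$. By Hoffman's bound, $F\leq\ell_\sigma+c\,d_\sigma$ on $P$ for a large integer $c$. Hence $\min_\sigma(\ell_\sigma+c\,d_\sigma)$ is the required extension.
\end{proof}

For a simplicial fan $\cT$ with set of rays $\cT(1)$, let $O(\cT)\subset\R^{\cT(1)}$ be the union of the coordinate orthants corresponding to the cones of $\cT$. The next two statements are essentially due to Beynon \cite{Bey1,Bey2}.

\begin{lem}\label{lem:cone}
Let $\Sigma$ be a rational fan and $\cT$ a simplicial subdivision of $\Sigma$, not necessarily rational. There is a conical $\Z$-isomorphism $|\Sigma|\to O(\cT)$ taking each $\sigma\in\Sigma$ onto the union of the orthants of the cones of $\cT$ contained in $\sigma$.
\end{lem}

\begin{proof}
Move a generator of each ray of $\cT$ to a nearby rational vector in the relative interior of the same cone of $\Sigma$. Extend this linearly on the cones of $\cT$ to a map $\theta$. Then $\theta-\id$ has a small Lipschitz constant, being a combination with small coefficients of fixed conical PL functions. So $\theta$ is injective. It maps every cone of $\Sigma$ into itself, hence onto itself, because a continuous self-map of a polytope preserving all faces is surjective. We may therefore assume that $\cT$ is rational.

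By toric resolution \cite[Theorem~11.1.9]{CLS}, there is a sequence of star subdivisions $\cT=\cT_0,\dots,\cT_k$ with $\cT_k$ unimodular. Sending primitive ray generators to basis vectors gives $|\Sigma|\cong O(\cT_k)$. Suppose that $\cT_{i+1}$ has a new ray in the relative interior of the cone of $\cT_i$ with set of rays $I$. Sending the new basis vector to $\sum_{j\in I}e_j$ and fixing the others gives $O(\cT_{i+1})\cong O(\cT_i)$, compatibly with the cones of $\cT_i$. Now compose these maps.
\end{proof}

\begin{cor}\label{cor:cone}
Let $\theta\colon C\to C'$ be a conical $\Q$-isomorphism of rational cones, and let $C_1,\dots,C_r\subset C$ be rational subcones. There is a conical $\Z$-isomorphism $C\to C'$ taking each $C_i$ onto $\theta(C_i)$.
\end{cor}

\begin{proof}
Choose a rational simplicial fan with support $C$ such that $\theta$ is linear on its cones and each $C_i$ is a union of cones. Apply Lemma~\ref{lem:cone} to this fan and to its image.
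\end{proof}

\section{Tubes and collars}\label{sec:collars}

In this section we take $\Gamma=\R$, so slopes are rational and constants are arbitrary. The goal is the cancellation law in Corollary~\ref{cor:cancel}.

\subsection{Spaces and half-spaces}\label{par:half}
An \emph{$n$-space} (resp.\ \emph{$n$-half-space}) is a $\Gamma$-set which is $\Q$-isomorphic to $\R^n$ (resp.\ $\HH^n$). It is \emph{standard} if it is $\Z$-isomorphic to $\R^n$ (resp.\ $\HH^n$). For a standard half-space $A$ there is an isomorphism $A\cong\partial A\times\R_+$ which is the identity on $\partial A$. Hence two standard half-spaces glued along their common boundary form a standard space.

Every $n$-half-space $A\subset\R^N$ is $\Z$-isomorphic to the graph of a $\Q$-map $y\colon\HH^n\to\R^N$. Indeed, after multiplication by a positive integer, a $\Q$-isomorphism $\theta\colon A\to\HH^n$ is a $\Z$-map, and then $a\mapsto(\theta(a),a)$ is a $\Z$-embedding. The same holds for $n$-spaces.

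For the rest of this section, let $n\geq2$ and \emph{assume that all half-spaces of dimension less than $n$ are standard}.

\subsection{Tubes}
Let $A$ be an $n$-half-space, presented as the graph of $y$. Fix a finite arrangement of hyperplanes with rational directions, including $\partial\HH^n$, on whose chambers $y$ is affine. We also regard functions on $\partial A$ as functions on $\partial\HH^n$.

A \emph{tube} with base a $\Gamma$-set $D\subset\partial A$ is a $\Z$-embedding $\tau\colon D\times\R_+\to A$ with $\tau(x,0)=x$ and $\tau^{-1}(\partial A)=D\times\{0\}$. A \emph{bump} is a $\Z$-map $\partial A\to\R_+$ which vanishes outside the base of some tube.

\begin{lem}\label{lem:tube}
For every $z\in\partial A$ there is a bump which is positive at $z$.
\end{lem}

\begin{proof}
Choose $w\in\Z^{n-1}\times\{1\}$ parallel to no hyperplane of the arrangement. Let $\lambda\colon\R_+\to A$ be the path starting at $z$ and lying over a ray of direction $w$, parameterized by lattice length. Let $0=s_0<\dots<s_k$ be the times at which the ray meets the arrangement, and put $s_{k+1}=\infty$. On $(s_j,s_{j+1})$ the path has a primitive integer velocity $w_j$, and near these points $A$ is an affine space with some direction $V_j$.

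Near $\lambda(s_j)$ the set $A$ agrees with $\lambda(s_j)+C_j$ for a rational cone $C_j$. Let $e$ be the last basis vector of $\R^n$. Corollary~\ref{cor:cone} gives conical $\Z$-isomorphisms $\psi_0\colon\HH^n\to C_0$ and $\psi_j\colon\R^n\to C_j$ for $j>0$, with $\psi_j(e)=w_j$ and, for $j>0$, $\psi_j(-e)=-w_{j-1}$. Their tangent maps at $\pm e$,
\[
\psi_j^\pm(x)=\psi_j(x\pm te)-\psi_j(\pm te)\qquad(t\gg0),
\]
are conical $\Z$-isomorphisms $\psi_j^+\colon\R^n\to V_j$ and $\psi_{j+1}^-\colon\R^n\to V_j$. Both turn translation by $te$ into translation by $tw_j$. Hence $(\psi_{j+1}^-)^{-1}\circ\psi_j^+$ is a conical $\Z$-automorphism of $\R^n$ commuting with the translations along $e$. Precomposing $\psi_{j+1}$ with it, successively for $j=0,\dots,k-1$, we arrange that $\psi_{j+1}^-=\psi_j^+$.

Define $\tau(x)=\lambda(s_j)+\psi_j(x-s_je)$ near $s_je$, and $\tau(x)=\lambda(s_j)+\psi_j^+(x-s_je)$ near $(s_j,s_{j+1})e$. These formulas agree on the overlaps. For a small cube $B=[-r,r]^{n-1}$ they define a unimodular $\Z$-map $\tau\colon B\times\R_+\to A$ with $\tau^{-1}(\partial A)=B\times\{0\}$. On the last stretch we use that the ray moves away from all the hyperplanes.

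Each formula is injective. So there is $\delta>0$, independent of small $r$, such that $\tau$ separates distinct points $(x,s)$ and $(x',s')$ with $|s-s'|\leq\delta$. On the other hand, $\tau(x,s)$ is within $O(r)$ of $\lambda(s)$, and $\|\lambda(s)-\lambda(s')\|\geq c|s-s'|$ for some $c>0$. Hence $\tau$ is injective for small $r$. It is a tube whose base $\tau(B\times\{0\})$ is a neighbourhood of $z$ in $\partial A$. The function $r-\|x\|$ on $B$, extended by zero, is the desired bump.
\end{proof}

\begin{lem}\label{lem:tubeinf}
For every non-zero $v\in\partial\HH^n$ there is a bump $\beta$ with $\beta_\infty(v)>0$.
\end{lem}

\begin{proof}
Let $V\subset\partial\HH^n$ be the smallest rational subspace containing $v$, and put $k=\dim V\geq1$. Consider the hyperplanes of the arrangement which are not parallel to $v$, and let $\Omega\subset\R^n$ be their open chamber containing $tv$ for $t\gg0$. Then $v$ is interior to $\rec(\overline\Omega)$.

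The other hyperplanes are parallel to $V$. They cut $\HH^n$ into $V$-invariant polyhedra $\Delta$, and $y$ is affine on each $\Delta\cap\Omega$. Extending these affine maps to $\Delta$ gives a $\Q$-map $y'$ on $\HH^n$ which agrees with $y$ on $\Omega\cap\HH^n$. The linear parts of adjacent pieces of $y'$ agree on $V$, so all of them do. Thus the graph $A'$ of $y'$ is invariant under a rational subspace of dimension $k$. Choosing an adapted lattice basis, we get $A'\cong\R^k\times A''$ with $A''$ an $(n-k)$-half-space. By our assumption, there is a $\Z$-isomorphism $\psi\colon\HH^n\to A'$.

Let $\chi\colon\HH^n\to\HH^n$ be $\psi$ followed by the projection of the graph. It is a $\Q$-isomorphism, so $\chi_\infty$ is a conical homeomorphism and $\chi-\chi_\infty$ is bounded. Put $v_0=\chi_\infty^{-1}(v)\in\partial\HH^n$. Choose a strongly convex rational cone $E\subset\HH^n$ which is a neighbourhood of $v_0$ in $\HH^n$, so small that $\chi_\infty(E\setminus\{0\})$ is interior to $\rec(\overline\Omega)$. Then $\chi(a+E)\subset\Omega$ for $a=tv_0$ with $t\gg0$. Hence $\psi(a+E)\subset A$.

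Put $E_0=E\cap\partial\HH^n$. The cone $E$ contains arbitrarily large half-balls centred on $\partial\HH^n$, so it contains some $w\in\Z^{n-1}\times\{1\}$. Then $(\psi(x),s)\mapsto\psi(x+sw)$, for $x\in a+E_0$, is a tube in $A$. Define $E_0$ in $\partial\HH^n$ by inequalities $u_i\geq0$ with non-zero integral forms $u_i$. We have $u_i(v_0)>0$. The function $\psi(x)\mapsto\min_iu_i(x-a)$ on the base, extended by zero, is the desired bump.
\end{proof}

For a $\Z$-map $g\colon\partial A\to\R_+$, we attach to $A$ an outer collar of thickness $g$:
\[
A_g=\bigl(A\times\{0\}\bigr)\cup\{(x,t)\mid x\in\partial A,\ 0\leq t\leq g(x)\}.
\]
We absorb it one piece at a time, as in Connelly's proof of the collaring theorem \cite{Con}.

\begin{prop}\label{prop:absorb}
There is a $\Z$-isomorphism $A_g\to A$ sending $(x,g(x))$ to $x$ for all $x\in\partial A$.
\end{prop}

\begin{proof}
Suppose first that $g$ is a bump, with tube $\tau$. For $x$ in the base, send the collar point $(x,t)$ to $\tau(x,g(x)-t)$, and send $\tau(x,s)$ to $\tau(x,s+g(x))$. The set $\tau(\{g>0\}\times\R_+)$ is open in $A$ by invariance of domain. Its complement is therefore a $\Gamma$-set, and on it we take the identity. These maps glue to the required isomorphism.

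Next, if the claim holds for $g$ and $g'$, it holds for $g+g'$. Indeed, the isomorphism $A_g\to A$ extends to $A_{g+g'}\to A_{g'}$ by $(x,g(x)+t)\mapsto(x,t)$.

It remains to write any $g$ as a sum of bumps. By Lemma~\ref{lem:tubeinf} and compactness of the unit sphere, some finite sum of bumps grows at least linearly outside a compact set. Adding bumps from Lemma~\ref{lem:tube}, we can make it positive everywhere. After multiplying by a large integer, we have bumps $\beta_1,\dots,\beta_m$ with $\sum\beta_i\geq g$. Then $g$ is the sum of the bumps
\[
\min(g,\beta_1+\dots+\beta_i)-\min(g,\beta_1+\dots+\beta_{i-1}).\qedhere
\]
\end{proof}

The following is an integral analogue of Newman's theorem on the complement of a ball in a PL sphere.

\begin{cor}\label{cor:cancel}
Let a standard $n$-space $M$ be the union of $n$-half-spaces $A$ and $B$ with $A\cap B=\partial A=\partial B$. If $B$ is standard, then so is $A$.
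\end{cor}

\begin{proof}
Identify $B$ with $\HH^n$ and let $\iota\colon M\to\R^n$ be a $\Z$-isomorphism. Cover $B$ by polyhedra on which $\iota$ is affine. Choose $w\in\Z^{n-1}\times\{1\}$ at which none of the non-zero linear forms defining these polyhedra vanishes. The ray $\R_+w$ eventually lies in one of them, say $\sigma$, and then $w$ is interior to $\rec(\sigma)$. After an integral shear of $B$ fixing its boundary, we may assume $w=(0,1)$.

For a large integer $c$ and $g(x)=c(1+\|x\|)$, the set $\{(x,t)\mid t\geq g(x)\}$ lies in $\sigma$. On it, $\iota$ is an affine map $L$ with linear part in $\mathrm{GL}_n(\Z)$. Using Proposition~\ref{prop:absorb}, we obtain
\[
A\cong A_g\cong M\setminus\{t>g\}\cong\R^n\setminus L(\{t>g\})\cong\{(x,t)\in\R^n\mid t\leq g(x)\}.
\]
The map $(x,t)\mapsto(x,g(x)-t)$ identifies the last set with $\HH^n$.
\end{proof}

\section{Uniqueness of the integral structure}\label{sec:unique}

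In this section we prove that all spaces and half-spaces are standard. We keep $\Gamma=\R$ until the last step of the proof of Theorem~\ref{thm:unique}.

\subsection{Wide polyhedra}\label{par:wide}
Let $m\geq2$. Call an integral $\Gamma$-affine polyhedron $W\subsetneq\R^m$ \emph{wide} if $\rec(W)$ has dimension $m$. Taking a rational vector interior to $\rec(W)$ as the vertical direction, we see that $W$ is the epigraph of a convex $\Q$-map on $\R^{m-1}$. Hence $W$ is an $m$-half-space. If $W$ is a translate of a cone, then $W$ and $\partial W$ are standard by Corollary~\ref{cor:cone}.

A \emph{splitting} $W=W_1\cup W_2$ is a cut of a wide polyhedron into two wide polyhedra by a hyperplane $L$. In this case the vertical direction can be chosen parallel to $L$. It follows that $\Phi=W\cap L$ is wide in $L$, and that $\Phi$ and the two sets $A_i=\partial W\cap W_i$ are $(m-1)$-half-spaces. Any two of them meet exactly in their common boundary $E=\partial\Phi$, and
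\[
\partial W=A_1\cup A_2,\qquad\partial W_i=A_i\cup\Phi .
\]

The next lemma uses the idea behind the Lawrence--Varchenko decomposition of a polytope into polarized cones \cite{Law}.

\begin{lem}\label{lem:chambers}
Let $\mathcal W$ be a class of wide polyhedra in $\R^m$ such that:
\begin{enumerate}
\item every wide translate of a cone belongs to $\mathcal W$;
\item if $W=W_1\cup W_2$ is a splitting and $W,W_1\in\mathcal W$, then $W_2\in\mathcal W$.
\end{enumerate}
Then $\mathcal W$ contains every wide polyhedron.
\end{lem}

\begin{proof}
We use induction on the number $k$ of facets of a wide polyhedron $W$. The case $k=1$ is covered by (1). Let $k\geq2$ and consider the arrangement of the $k$ facet hyperplanes. They are pairwise non-parallel because $W$ is wide.

The wide chambers of this arrangement correspond, through their sign vectors, to the chambers of the parallel arrangement through the origin. So any two are connected by a sequence of wide chambers in which one sign changes at each step. Two consecutive chambers form a splitting of a polyhedron with fewer than $k$ facets. By induction and (2), either all wide chambers belong to $\mathcal W$ or none does.

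It is therefore enough to find a chamber which is a translate of a cone. After dividing by the common lineality space, the arrangement has vertices. Choose a linear form $\ell$ which is non-constant on every line of the arrangement, and a vertex $p$ at which $\ell$ is maximal. Choose hyperplanes of the arrangement through $p$ whose normals form a basis. On one of the simplicial cones at $p$ which they bound, we have $\ell>\ell(p)$ away from $p$. A chamber which lies in this cone and contains $p$ has no other vertex. Hence it is a translate of a cone.
\end{proof}

\begin{thm}\label{thm:unique}
Let $\Gamma$ be any divisible subgroup of $\R$ containing $\Q$. A $\Gamma$-set which is $\Q$-isomorphic to $\R^n$ is $\Z$-isomorphic to $\R^n$.
\end{thm}

\begin{proof}
For $\Gamma=\R$ we prove by induction on $n$ that all $n$-spaces and $n$-half-spaces are standard. The case $n=0$ is trivial, and for $n=1$ we parameterize by lattice length. Let $n\geq2$. By induction, Corollary~\ref{cor:cancel} is available in dimension $n$.

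\emph{Step 1: every wide polyhedron in $\R^n$ is standard.}
By Lemma~\ref{lem:chambers}, it suffices to consider a splitting with $W$ and $W_1$ standard. Attach an outer collar $\partial W\times\R_+$ to $W$. The result is a standard $n$-space, and it is the union of $W_2$ and
\[
B=W_1\cup(\partial W\times\R_+).
\]
In the notation of \ref{par:wide}, induction gives $E\cong\R^{n-2}$ and identifies each of $A_1,A_2,\Phi$ with $E\times\R_+$, fixing $E$. Hence both $W_1\cong\partial W_1\times\R_+$ and $\partial W\times\R_+$ are isomorphic to $E\times\HH^2$. By Corollary~\ref{cor:cone}, $\HH^2$ is conically $\Z$-isomorphic to a quadrant. So $B$ is the product of $E$ with two quadrants glued along one side, this side corresponding to $A_1$. Thus $B$ is a standard half-space with boundary $A_2\cup\Phi=\partial W_2=B\cap W_2$. By Corollary~\ref{cor:cancel}, $W_2$ is standard.

\emph{Step 2: the boundary of every wide polyhedron in $\R^{n+1}$ is standard.}
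Again by Lemma~\ref{lem:chambers}, consider a splitting with $\partial W$ and $\partial W_1$ standard. By Step~1, $\Phi$ is standard. Corollary~\ref{cor:cancel} applied to $\partial W_1=A_1\cup\Phi$ shows that $A_1$ is standard. Applied to $\partial W=A_1\cup A_2$, it shows that $A_2$ is standard. Hence so is $\partial W_2=A_2\cup\Phi$.

\emph{Step 3: every $n$-space is standard.}
Consider first the graph of a $\Q$-map $y\colon\R^n\to\R$. Choose affine functions $\ell_j$ with integer slopes such that $y$ is affine on the chambers of the hyperplanes $\ell_j=0$. For a large integer $c$ and $g=c\sum|\ell_j|$, the function $y+g$ is convex. The shear $(x,t)\mapsto(x,t+g(x))$ is a $\Z$-isomorphism from the graph of $y$ onto the graph of $y+g$. The latter is standard by Step~2.

By \ref{par:half}, a general $n$-space is the graph of a $\Q$-map $(y_1,\dots,y_N)$. The graph of $(y_1,\dots,y_j)$ is the graph of a single function over the graph of $(y_1,\dots,y_{j-1})$. So the claim follows by induction on $j$.

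\emph{Step 4: every $n$-half-space $A$ is standard.}
The collar $\partial A\times\R_+$ is standard by induction, and $A\cup(\partial A\times\R_+)$ is standard by Step~3. Apply Corollary~\ref{cor:cancel}. This completes the induction.

\emph{Step 5: general $\Gamma$.}
Let $M$ be the given $\Gamma$-set. We have found a $\Z$-isomorphism $M\to\R^n$ with real constants, given by maps $L_ix+b_i$ on polyhedra $\sigma_i=\{u_{ij}+c_{ij}\geq0\text{ for all }j\}$. Fix the $L_i$, the $u_{ij}$ and the direction spaces $V_i$ of the $\sigma_i$, and regard the $b_i$ and $c_{ij}$ as unknowns. Require that the $\sigma_i$ have union $M$, that each $\sigma_i$ lie in a translate of $V_i$, and that the affine maps glue to a bijection onto $\R^n$. Any solution defines a unimodular map.

These are first-order conditions in the language of ordered groups, with parameters in $\Gamma$. The theory of non-trivial divisible ordered abelian groups eliminates quantifiers \cite[\S3.1]{Mar}. Since there is a solution in $\R$, there is one in $\Gamma$.
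\end{proof}

\section{Unimodular embeddings}\label{sec:embed}

We return to the value group $\Gamma$ of $K$. In this section we turn a PL embedding of a $\Gamma$-set into a $\Z$-embedding. The first step removes irrational constants, so that we can pass to rational cones.

\begin{lem}\label{lem:rational}
For a $\Gamma$-set $P\subset\R^N$ there is a $\Q$-automorphism $\eta$ of $\R^N$ such that $\eta-\id$ is bounded and $\eta(P)$ is a finite union of polyhedra defined over $\Q$.
\end{lem}

\begin{proof}
Let $L_j=\{u_j=\gamma_j\}$ be the hyperplanes used to define $P$. Given $\delta>0$, choose a $\Q$-linear map $\rho$ from the $\Q$-span of the $\gamma_j$ to $\Q$ such that $\delta_j=\rho(\gamma_j)-\gamma_j$ satisfies $|\delta_j|\leq\delta$. Implied constants below depend only on the $L_j$.

A \emph{flat} is a non-empty intersection of some of the $L_j$, including $\R^N$ itself. For a flat $A$ put
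\[
A'=\{v\mid u_j(v)=\delta_j\text{ whenever }L_j\supset A\}.
\]
A rational linear relation among these $u_j$ also holds among the $\gamma_j$, hence among the $\delta_j$. So $A'$ is an affine space parallel to $A$, and it contains a point $v_A\in\Gamma^N$ of norm $O(\delta)$.

We construct a $\Q$-map $\xi\colon\R^N\to\R^N$ with $\xi(A)\subset A'$ for all flats, whose supremum and Lipschitz constant are $O(\delta)$. We proceed by induction on the dimension of the flats. On a minimal flat take $\xi=v_A$. Suppose that $\xi$ is given on the union $Y$ of the proper subflats of $A$. Write $\xi-v_A$ in a fixed rational basis of the direction of $A$, and extend each coordinate $a$ by McShane's formula, truncated:
\[
x\longmapsto\min\Bigl(c,\ \inf_{y\in Y}\bigl(a(y)+c\|x-y\|\bigr)\Bigr).
\]
Here $c=O(\delta)$ is a rational bound for $|a|$ and for its Lipschitz constant. The result is a $\Q$-map by Fourier--Motzkin elimination. The Lipschitz bound persists across two different flats. If they are disjoint, they are at positive distance. Otherwise, points $x$ and $y$ on them are within $O(\|x-y\|)$ of a point of their intersection.

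For small $\delta$ the map $\xi$ is a contraction. Then $\eta=\id+\xi$ is a homeomorphism taking $L_j$ onto $\{u_j=\rho(\gamma_j)\}$, and taking the two sides of $L_j$ onto the two sides of its image.
\end{proof}

\subsection{Rescaling along rays}\label{par:rescale}
Let $h_1,h_2\geq0$ be conical PL functions on a cone $C$ with the same zero set, and let $C'\subset C$ be a subcone. There is a conical PL automorphism $\omega$ of $C$ which preserves $C'$, fixes the zero set pointwise, and satisfies $h_2\circ\omega=h_1$. To see this, choose a simplicial fan with support $C$ on whose cones both functions are linear, with $C'$ a union of cones. Then multiply each ray generator $v$ outside the zero set by $h_1(v)/h_2(v)$. If the data are rational, so is $\omega$.

\begin{prop}\label{prop:infinity}
Let $P\subset\R^N$ be a $\Gamma$-set and $\phi\colon P\to\R^n$ an injective Lipschitz PL map. There is an injective Lipschitz $\Q$-map $\phi'\colon P\to\R^n$ such that $\phi'_\infty\colon\rec(P)\to\R^n$ is a unimodular $\Z$-map, and such that a PL homeomorphism of $\R^n$ carries $\phi(P)$ onto $\phi'(P)$.
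\end{prop}

Note that $\phi'_\infty$ need not be injective.

\begin{proof}
The map $\eta$ of Lemma~\ref{lem:rational} is bi-Lipschitz with $\eta_\infty=\id$. So we may assume that $P$ is defined over $\Q$. The closed cone $C$ over $P\times\{1\}$ is then rational. Denote the last coordinate on $C$ and on $\HH^{n+1}$ by $h$. The zero set of $h$ on $C$ is $C_0=\rec(P)\times\{0\}$.

By Lemma~\ref{lem:lip}, $\phi$ homogenizes to a conical PL map $\hat\phi\colon C\to\HH^{n+1}$ which preserves $h$ and is injective off $C_0$. Since $C\setminus C_0$ is dense in $C$, the map $\hat\phi$ is injective on each cone of any fan with support $C$ on whose cones it is linear.

Choose rational fans $\Sigma$ and $\Sigma'$ with supports $C$ and $\HH^{n+1}$. Subdivide $\Sigma$ so that $\hat\phi$ is linear on each cone. Take a simplicial subdivision $\cT'$ of $\Sigma'$ in which the images of these cones are unions of cones, and pull it back. We get a simplicial subdivision $\cT$ of $\Sigma$ whose cones are mapped isomorphically onto cones of $\cT'$. The induced map on rays gives a unimodular conical $\Z$-map $\kappa\colon O(\cT)\to O(\cT')$. Compatible ray generators give conical PL homeomorphisms $r\colon O(\cT)\to C$ and $r'\colon O(\cT')\to\HH^{n+1}$ with $r'\circ\kappa=\hat\phi\circ r$.

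Let $\alpha\colon C\to O(\cT)$ and $\alpha'\colon\HH^{n+1}\to O(\cT')$ be given by Lemma~\ref{lem:cone}. Then
\[
\Theta=(\alpha')^{-1}\circ\kappa\circ\alpha\colon C\longrightarrow\HH^{n+1}
\]
is a unimodular conical $\Z$-map. The sets $C_0$ and $\partial\HH^{n+1}$ are unions of cones of $\Sigma$ and $\Sigma'$. Hence $\Theta$ is injective off $C_0$, and $h\circ\Theta$ has zero set $C_0$. By \ref{par:rescale}, there is a conical $\Q$-automorphism $\omega$ of $C$ fixing $C_0$ pointwise such that $\Theta\circ\omega$ preserves $h$. Let $\phi'$ be the restriction of $\Theta\circ\omega$ to height one. It is an injective Lipschitz $\Q$-map, and $\phi'_\infty=\Theta|_{C_0}$.

Finally, $(r'\circ\alpha')^{-1}$ is a conical PL automorphism of $\HH^{n+1}$ taking $\hat\phi(C)$ onto $\Theta(C)$. By \ref{par:rescale} we can make it preserve $h$. At height one it then carries $\phi(P)$ onto $\phi'(P)$.
\end{proof}

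\begin{thm}\label{thm:embed}
Let $P\subset\R^N$ be a $\Gamma$-set and $\phi\colon P\to\R^n$ an injective Lipschitz PL map. There is a Lipschitz $\Z$-embedding $F\colon P\to\R^n$ such that a PL homeomorphism of $\R^n$ carries $\phi(P)$ onto $F(P)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:infinity}, we may assume that $\phi$ is a $\Q$-map and that $\phi_\infty$ is a unimodular $\Z$-map. Extend $\phi_\infty$ to a conical $\Z$-map $b\colon\R^N\to\R^n$ by Lemma~\ref{lem:lip}. Cover $P$ by finitely many integral $\Gamma$-affine polyhedra $\sigma$, each contained in a cone on which $b$ is linear, such that $\phi$ is affine on $\sigma$. The linear parts of $b$ and $\phi$ on $\sigma$ agree on $\rec(\sigma)$, so $b-\phi$ is bounded on $P$.

For each $\sigma$, choose a basis of the integral linear forms vanishing on $\rec(\sigma)$. Each such form $u$ is bounded on $\sigma$, so it agrees there with $\max(-c,\min(u,c))$ for a large integer $c$. Let $G$ be the $\Z$-map on $P$ consisting of $b$ and all these truncated forms.

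We claim that $G$ is unimodular. Modulo a prime $p$, the forms chosen for $\sigma$ have common kernel $N_{\rec(\sigma)}/pN_{\rec(\sigma)}$. The linear part of $b$ on $\sigma$ is injective on this kernel, because $\phi_\infty$ is unimodular. This proves the claim.

The difference $G-(\phi,0)$ is bounded. Hence $G\circ\phi^{-1}$ satisfies Lemma~\ref{lem:lip}(c), and it extends to a $\Q$-map $y$ on $\R^n$. Choose a positive integer $m$ such that $m\phi$ is a $\Z$-map, and put
\[
M=\{(mx,y(x))\mid x\in\R^n\}.
\]
Then $(m\phi,G)\colon P\to M$ is a $\Z$-embedding. By Theorem~\ref{thm:unique} there is a $\Z$-isomorphism $\Psi\colon M\to\R^n$, and we set $F=\Psi\circ(m\phi,G)$. We have $F=\Lambda\circ\phi$ for the PL homeomorphism $\Lambda(x)=\Psi(mx,y(x))$ of $\R^n$. In particular, $F$ is Lipschitz.
\end{proof}

\section{Faithful tropicalization}\label{sec:faithful}

In this section $(\sX,H)$ is a strictly semistable pair with generic fibre $X$ of dimension $d$, and $S=S(\sX,H)$. To apply Theorem~\ref{thm:embed}, we must lift Lipschitz $\Z$-maps to rational functions, and we must show that the Lipschitz condition is automatic on $S$.

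\subsection{Charts}\label{par:charts}
We recall what we need from \cite[\S\S3--5]{GRW}. The canonical polyhedra $\Delta_T$ are indexed by the strata $T$ of the special fibre. The closure of a stratum is a union of strata, and $\Delta_{T'}$ is a face of $\Delta_T$ when $T\subset\overline{T'}$. Points of $S$ are absolute values on $K(X)$, and for $f\in K(X)^\times$ the function $-\log|f|$ is a $\Z$-map on every $\Delta_T$.

For each $T$, choose an affine open neighbourhood $\sU_T$ of its generic point, with \'etale coordinates $x_0,\dots,x_d$ satisfying $x_0\cdots x_r=\pi\in K^\circ$, from which $\Delta_T$ is constructed. We have $|f|\leq1$ on $\Delta_T$ for $f\in\mathscr O(\sU_T)$. Every point of $\Delta_T$ restricts to a weighted Gauss norm on $K[x_1,\dots,x_d]$. The orthant factor of $\Delta_T$ has coordinates $-\log|x_j|$, where $x_j$ runs through the local equations of the components $H_i$ of $H$ containing $T$.

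Shrinking $\sU_T$ does not change $\Delta_T$. So we may assume that, for every set $I$ of indices, $\sU_T$ meets a connected component of $\bigcap_{i\in I}H_i$ only if this component contains $T$.

The next lemma is contained in the main theorem of \cite{DHLY}. We include a short proof.

\begin{lem}\label{lem:min}
The group of functions $-\log|f|$ on $S$, for $f\in K(X)^\times$, is stable under minimum and maximum.
\end{lem}

\begin{proof}
It suffices to find, for $f\in K(X)^\times$, an element $c\in K$ with $|c|=1$ and $|f-c|\geq1$ on $S$. Indeed, then $|f-c|=\max(|f|,1)$.

For each $T$, choose a non-trivial relation $\sum_m x^m q_m(f)=0$, where the $x^m$ are distinct monomials in $x_1,\dots,x_d$ and the $q_m$ are non-zero polynomials over $K$. The residue field is infinite, so we can choose $c$ with $|c|=1$ such that every $|q_m(c)|$ equals the Gauss norm of $q_m$. Suppose that $|f-c|<1$ at a point of $\Delta_T$. At this point $|q_m(f)-q_m(c)|<|q_m(c)|$ for all $m$, and hence
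\[
\Bigl|\sum_m x^mq_m(c)\Bigr|<\max_m|x^m|\,|q_m(c)|.
\]
This is impossible for a weighted Gauss norm.
\end{proof}

\begin{prop}\label{prop:auto}
There is a faithful tropicalization $g\colon X\dashrightarrow\Gm^N$ of $S$ such that every PL function on $P=\trop\circ g(S)$ is Lipschitz.
\end{prop}

\begin{proof}
A faithful tropicalization exists, and it stays faithful when non-zero functions are added \cite[Theorem~9.5, Lemma~9.3]{GRW}. Let $U_T$ be the generic fibre of $\sU_T$. For every $T$, include in $g$ non-zero generators of the $K$-algebra $\mathscr O(U_T)$ and the local equations of the $H_i$ on $\sU_T$.

We check Lemma~\ref{lem:lip}(c). A half-line in $P$ of direction $v\neq0$ is eventually the image of a half-line $p+\R_+w$ in some $\Delta_T$. Regard $w$ as a vector indexed by all components $H_i$, with $w_i=0$ if $H_i$ does not contain $T$. The formula
\[
\nu(f)=\lim_{t\to\infty}\frac{-\log|f(p+tw)|}{t}
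\]
defines a valuation on $K(X)$ which is trivial on $K$. It is non-negative on $\mathscr O(U_T)$, it takes the value $w_i$ on the local equation of $H_i$, and $\nu(g_j)=v_j$.

Consider a second half-line of direction $v$, with data $T',w',\nu'$. Since $\nu$ and $\nu'$ agree on the $g_j$, the valuation $\nu'$ is non-negative on $\mathscr O(U_T)$. So its centre on $X$ lies in $U_T\cap U_{T'}$. Computing the value of $\nu'$ on a local equation of $H_i$ in both charts gives $w_i=w_i'$. Put $I=\{i\mid w_i>0\}$. The centre lies in a connected component $Z$ of $\bigcap_{i\in I}H_i$. By \ref{par:charts}, $Z$ contains both $T$ and $T'$.

The scheme $Z$ is connected and proper over the henselian ring $K^\circ$, so its special fibre is connected. This fibre is a union of strata. Hence $T$ and $T'$ are joined by a chain of strata in $Z$ such that, of any two consecutive canonical polyhedra, one is a face of the other. All these polyhedra have $w$ in their recession cones. On each of them, the asymptotic slope of a PL function in direction $w$ is independent of the starting point, by convexity. Therefore a PL function has the same asymptotic slope along our two half-lines.
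\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq0$. There is a faithful tropicalization $f\colon X\dashrightarrow\Gm^n$ of $S=S(\sX,H)$ if and only if there is an injective PL map $\phi\colon S\to\R^n$. Given $\phi$, one can choose $f$ so that a PL homeomorphism of $\R^n$ carries $\phi(S)$ onto $\trop\circ f(S)$.
\end{thm}

\begin{proof}
If $f$ is faithful, then $\trop\circ f$ is an injective PL map on $S$.

Conversely, let $\phi$ be given. Use Proposition~\ref{prop:auto} to identify $S$, together with its integral structure, with a $\Gamma$-set $P\subset\R^N$ on which $\phi$ is Lipschitz. Let $F\colon P\to\R^n$ be the Lipschitz $\Z$-embedding from Theorem~\ref{thm:embed}. By Lemma~\ref{lem:lip}, each coordinate $F_i$ is a minimum of maxima of integral $\Gamma$-affine functions on $\R^N$. On $S$, each of these affine functions has the form $-\log|a\,g_1^{m_1}\cdots g_N^{m_N}|$ with $a\in K^\times$. By Lemma~\ref{lem:min}, we have $F_i=-\log|f_i|$ for some $f_i\in K(X)^\times$. Then $f=(f_1,\dots,f_n)$ has the required properties.
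\end{proof}

\begin{cor}\label{cor:proj}
Suppose that $X$ is projective with an ample line bundle $L$, and that the compact skeleton $S(\sX)=S(\sX,0)$ has a PL embedding in $\R^n$, where $n\geq d$. For all large $m$ there are $n+1$ sections of $L^{\otimes m}$ defining a finite morphism $X\to\mathbf P^n$ which faithfully tropicalizes $S(\sX)$. It can be chosen birational onto its image if $n\geq d+1$, and a closed immersion if $n\geq2d+1$.
\end{cor}

\begin{proof}
Take $f$ from Theorem~\ref{thm:main}. For large $m$ the bundle $L^{\otimes m}$ is very ample, and we can write $f_i=s_i/s_0$ with global sections $s_i$. Since $S(\sX)$ is compact and consists of absolute values on $K(X)$, every section $s_i'$ close enough to $s_i$ satisfies $|s_i'/s_i|=1$ on $S(\sX)$. By generic projection, the tuples with the stated algebraic properties contain a non-empty Zariski open subset of $H^0(X,L^{\otimes m})^{n+1}$. Such a subset is dense in the norm topology.
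\end{proof}

\subsection{Skeletons without a model}
Let $X$ be any $K$-variety of dimension $d$. Consider a finite union of inverse images of the set of weighted Gauss norms under quasi-finite maps $X\to\Gm^d$. Let $S$ be a subset of this union defined by a Boolean combination of inequalities between functions $\log|f|$. The main theorem of \cite{DHLY} provides $g_1,\dots,g_N\in K(X)^\times$ with two properties. First, $\trop\circ g$ identifies $S$ with a Boolean combination $P$ of integral $\Gamma$-affine polyhedra. Second, the functions $-\log|f|$ on $S$ are exactly those obtained from the coordinates and the constants in $\Gamma$ by $+$, $-$, $\min$ and $\max$.

If $S$ is compact, then $P$ is a compact $\Gamma$-set, so every PL map on it is Lipschitz. The proof of Theorem~\ref{thm:main} applies unchanged. Hence the theorem holds for every such compact skeleton, with no hypothesis on models of $X$.

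\begin{eg}
Let $S=S(\sX,H)$ have dimension $k\geq1$.
\begin{enumerate}
\item If $S$ is PL homeomorphic to $\R^k$, then $k$ rational functions map it isomorphically onto $\R^k$.
\item If $S$ is PL homeomorphic to the $k$-sphere or the $k$-torus, then it embeds in $\R^{k+1}$ but not in $\R^k$. So the least number of functions is $k+1$. This applies to the compact skeleton of the Mumford model of the square of a Tate curve in \cite[\S7]{GRW}. By Corollary~\ref{cor:proj}, that skeleton is faithfully tropicalized by a birational morphism onto a surface in $\mathbf P^3$.
\item Embedding theorems in PL topology now give bounds for faithful tropicalization. A generic linear projection gives $2k+1$ functions for any $S$. Whitney's embedding theorem \cite[Chapter~5]{RS} gives $2k$ if $S$ is a compact PL manifold.
\item If $S$ is the circle in a Tate curve, then every PL knot type in $\R^3$ occurs as its image under a faithful tropicalization.
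\end{enumerate}
\end{eg}

\end{document}
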